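# Local limit theory for log-concave density estimators with modal or symmetry constraints, without smoothness assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doss and Wellner found the limit distributions of the mode-constrained and symmetric log-concave maximum likelihood estimators (MLEs) when the log-density has a strictly negative second derivative at the point of interest. We remove this hypothesis. At the mode we give a finite-sample error bound that holds for every log-concave density, and show that its rate is locally optimal. We then identify all subsequential limit distributions of the local processes, along arbitrary sequences of densities. We also treat every other interior point of the support, and the unconstrained MLE. Finally, we show that the likelihood ratio statistic for the mode is bounded in probability exactly when the two sides of the peak have comparable widths.

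## 1. Introduction and overview

The log-concave MLE on $\mathbb R$ needs no tuning parameter, and its global behavior is understood for every log-concave density. Dümbgen and Rufibach (2009) characterized it, and Kim and Samworth (2016) bounded its Hellinger risk uniformly over the class.

Its local distribution theory is less complete. Balabdaoui, Rufibach and Wellner (2009) treated points where the log-density $\varphi_0$ is smooth and has a nonvanishing derivative of some order $k\ge2$. Their limits are the "invelope" processes introduced by Groeneboom, Jongbloed and Wellner (2001a,b). Doss and Wellner (2019a) developed the theory for a known mode $m$ and for a known center of symmetry, assuming $\varphi_0''<0$ at the point considered. Under this curvature assumption at $m$, Doss and Wellner (2019b) proved that the likelihood ratio statistic for the mode has a universal limit. The assumption excludes the Laplace, exponential and uniform densities, among many others.

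More is known in neighboring models. For convex least squares, Chen and Wellner (2016) obtained limits inside a linear region, and rates up to a factor $\sqrt{\log\log n}$ at its boundary. Ghosal and Sen (2016) and Deng, Han and Sen (2020) cover even integer orders of smoothness. For monotone estimators, which have an explicit formula, general local behavior was treated by Wright (1981), Cator (2011) and Mallick, Sarkar and Kuchibhotla (2023).

Our goals are the following.

(a) To bound the relative error of the MLEs on an arbitrary interval, with universal constants (Theorem 2.1).

(b) To find the optimal rate at the mode of every log-concave density (Theorem 2.2).

(c) To define the invelope for an arbitrary concave drift and prove it unique (Theorem 3.1).

(d) To obtain the local limit theory with no smoothness or curvature assumption, both away from the mode (Theorem 3.2 and Corollary 3.3) and at the mode (Theorem 3.4, the main result).

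(e) To determine the null behavior of the likelihood ratio statistic in the same generality (Theorem 3.5).

One feature of the answer has no counterpart in the smooth theory. When the density falls much faster on one side of the mode than on the other, the steep side need not act as a boundary. It can remain coupled to the other side in the limit.

Section 2 contains the finite-sample results and Section 3 the limit theory. Section 4 lists further problems, Section 5 outlines the proofs, and Sections 6 and 7 give them. As in Doss and Wellner (2019a), parts A, B and C of a theorem refer to the unconstrained, mode-constrained and symmetric estimators.

## 2. Finite sample properties

### 2.1. Notation and terminology

Let $\mathcal{LC}$ be the class of upper semicontinuous log-concave densities $f=e^\varphi$ on $\mathbb R$. Let $\mathcal{LC}_m$ consist of those maximized at $m$, and $\mathcal{SLC}_0$ of the even ones. The point $m$ may be an endpoint of the support, and it need not be the only maximizer.

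Given an i.i.d. sample of size $n\ge3$ with empirical distribution function $\mathbb F_n$, write $\hat f_n,\hat f_n^0,\hat f_n^s$ for the MLEs over the three classes, and $\hat\varphi_n,\hat\varphi_n^0,\hat\varphi_n^s$ for their logarithms. The letter $C$ denotes a constant that may change from line to line.

### 2.2. Characterizations

We use the following facts from Dümbgen and Rufibach (2009, Section 2) and Doss and Wellner (2019a, Section 2). They hold almost surely.

The function $\hat\varphi_n$ is piecewise linear on the convex hull of the data and is $-\infty$ elsewhere. The same holds for $\hat\varphi_n^0$ with the convex hull of the data and $m$. We count the ends of the domain as knots. With $\hat F$ the estimated distribution function, put
$$D(x)=n\int_{-\infty}^x(\mathbb F_n-\hat F),$$
except that for $\hat f_n^0$ and $x>m$ we put $D(x)=n\int_x^\infty(\hat F-\mathbb F_n)$.

Then $D\ge0$, and $D=0$ at all knots and outside the domain. The only exception is the point $m$ in the constrained case, where $D$ may jump and the condition is
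$$(\hat\varphi_n^0)'(m+)<0\ \Rightarrow\ D(m+)=0,\qquad (\hat\varphi_n^0)'(m-)>0\ \Rightarrow\ D(m-)=0. \tag{2.1}$$
A zero of $D$, other than $m$ in the constrained case, is called a *contact point*.

Finally, $2\hat f_n^s1_{[0,\infty)}$ is the MLE over $\mathcal{LC}_0$ computed from $|X_1|,\dots,|X_n|$. We call this *folding*. Since we allow the mode to lie on the boundary of the support, the symmetric problem is a special case of the mode-constrained one.

### 2.3. Error bounds

**Theorem 2.1.** Let the sample come from $P_0$, with density $f_0$. Suppose that

A. $f_0\in\mathcal{LC}$ and $\hat f=\hat f_n$; or

B. $f_0\in\mathcal{LC}_m$ and $\hat f=\hat f_n^0$; or

C. $f_0\in\mathcal{SLC}_0$ and $\hat f=\hat f_n^s$.

For every nondegenerate compact interval $J\subset\{f_0>0\}$ there is a random variable $\xi_J\geq 0$, with $E\xi_J^2$ bounded by a universal constant, such that
$$\inf_J\frac{\hat f}{f_0}\le1+\frac{\xi_J}{\sqrt{nP_0(J)}},\qquad \sup_J\frac{\hat f}{f_0}\ge1-\frac{\xi_J}{\sqrt{nP_0(J)}}.$$

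For $f_0\in\mathcal{LC}_m$, let $\ell(\epsilon)$ be the length of the interval $\{\varphi_0\ge\varphi_0(m)-\epsilon\}$. Define $\epsilon_n$ and $h_n$ by
$$n f_0(m)\,\ell(\epsilon_n)\,\epsilon_n^2=1,\qquad h_n=\ell(\epsilon_n). \tag{2.2}$$

**Theorem 2.2.** We always have $(en)^{-1/2}\le\epsilon_n\le(2/n)^{1/3}$. There are universal constants $C,c,n_0$ such that, for every $f_0\in\mathcal{LC}_m$,
$$P\big(|\hat\varphi_n^0(m)-\varphi_0(m)|>z\epsilon_n\big)\le C/z^2,\qquad 0<z\le1/\epsilon_n .$$
The same bound holds for $\hat\varphi_n^s(0)$ when $f_0\in\mathcal{SLC}_0$.

Conversely, for $n\ge n_0$ there is $f_1$ in the same class as $f_0$ with $n\,\mathrm{KL}(f_0,f_1)\le C$ and $|\varphi_1(m)-\varphi_0(m)|\ge c\,\epsilon_n$.

By Le Cam's two-point argument, no estimator has error $o_p(\epsilon_n)$ under both $f_0$ and $f_1$. The constrained MLEs therefore attain the local modulus of continuity, the benchmark used by Cai, Low and Xia (2013), at every density.

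## 3. Local limit processes and limiting distributions

### 3.1. The limit processes

Let $W$ be a two-sided Brownian motion. A *free profile* consists of an open interval $I$, a concave function $g:I\to\mathbb R$, and a weight $w(t)=e^{-\beta t}$. A *free invelope* is a pair $(\psi,D)$ of functions on $I$ such that:

(i) $D$ is continuously differentiable, $D\ge0$, and $dD'=\sqrt w\,dW+(g-\psi)w\,dt$;

(ii) $\psi$ is concave, and is affine on every interval on which $D>0$;

(iii) the zeros of $D$ accumulate at both ends of $I$.

For $I=\mathbb R$, $w=1$ and $g=-12t^2$, this is the process of Groeneboom, Jongbloed and Wellner (2001a), with $D=Y-H$ and $\psi=H''$ in the notation of Doss and Wellner.

A *modal profile* has two sides, $(-b_-,0)$ and $(0,b_+)$, and we put $I=(-b_-,b_+)$. Each side is labelled *regular*, *steep* or *void*, and is void exactly when it is empty. At least one side is regular. Each nonvoid side carries a concave function $g$ and a weight $w(t)=e^{-\beta_\pm|t|}$ with $\beta_\pm\ge0$.

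A *modal invelope* $(\psi,D)$ satisfies (i) and (ii) on each nonvoid side, and (iii) at the outer end of each such side. In addition, $\psi$ and $D'$ extend continuously to $I\cup\{0\}$, and:

(iv) if the right side is regular, then $\psi'(0+)\le0$ and $D(0+)\psi'(0+)=0$; if it is steep, then $D(0+)=0$; if it is void, then $D'(0)=0$. The mirror conditions hold on the left.

**Theorem 3.1.** For each free or modal profile, there is almost surely at most one invelope.

Existence for the profiles that we need is part of Theorems 3.2 and 3.4. By uniqueness, the invelope is then a measurable function of $W$.

Given $q\ge0$ with $q\int_Iw\le1$, put $\zeta=0$ if $q=0$, and otherwise
$$\zeta=q\int_I\sqrt w\,dW+\Big\{q\Big(1-q\int_Iw\Big)\Big\}^{1/2}\zeta',$$
where $\zeta'$ is standard normal and independent of $W$. This term accounts for the constraint that a density has total mass one.

### 3.2. Limit theory away from the constraint

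From now on the $n$th sample comes from $f_n=e^{\varphi_n}\in\mathcal{LC}$. Given centers $x_n$ and widths $h_n$, put
$$N_n=nh_nf_n(x_n),\qquad w_n(t)=\frac{f_n(x_n+h_nt)}{f_n(x_n)},\qquad G_n=\sqrt{N_n}\log w_n .$$

**Condition F.** We have $N_n\to\infty$ and $N_n/n\to q<\infty$. There are numbers $\theta_n$ with $\theta_n/\sqrt{N_n}\to\beta\in\mathbb R$ such that $g_n(t)=G_n(t)+\theta_nt$ converges to a finite limit $g$ on a nonempty open interval $I$, and to $-\infty$ outside $\bar I$. We exclude the case where $I=\mathbb R$, $\beta=0$ and $g$ is affine, which means that $h_n$ is too small.

Define
$$\psi_n(t)=\sqrt{N_n}\{\hat\varphi_n(x_n+h_nt)-\varphi_n(x_n)\}+\theta_nt, \tag{3.1}$$
and define $\psi_n^0$ in the same way from $\hat\varphi_n^0$. Thus $\psi_n-g_n$ is the normalized estimation error. The symbol $\Rightarrow$ denotes convergence in distribution for the topology of uniform convergence on compact sets, jointly with the one-sided derivatives at any finite set of points.

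**Theorem 3.2.** Assume Condition F.

A. The free invelope $(\psi,D)$ exists, and $\psi_n\Rightarrow\psi-\zeta$ on $I$.

B. Suppose that $f_n\in\mathcal{LC}_m$ and that $(m-x_n)/h_n$ tends to $\pm\infty$ or to a point outside $\bar I$. Then $\psi_n^0-\psi_n\Rightarrow0$ on $I$.

Condition F places no restriction on a fixed density, as the next result shows.

**Corollary 3.3.** Let $f_n=f_0$, and let $x_n=x_0$ be any interior point of the support. For the statements about B, let $f_0\in\mathcal{LC}_m$.

1. Suppose $\varphi_0$ is not affine on any neighborhood of $x_0$. Put $\omega(h)=2\varphi_0(x_0)-\varphi_0(x_0-h)-\varphi_0(x_0+h)$, and define $h_n$ by $nf_0(x_0)h_n\omega(h_n)^2=1$. Every subsequence has a further subsequence satisfying Condition F, with $\beta=q=0$ and $I\supset(-1,1)$. In particular, the error at $x_0$ is $O_p(\omega(h_n))$. If $x_0\ne m$, conclusion B holds.

2. Suppose $\varphi_0$ is affine near $x_0$, and let $x_0+I$ be the maximal open interval on which it is affine. Condition F holds with $h_n=1$ and $g=0$, so the rate is $n^{-1/2}$. Conclusion B holds unless $m\in x_0+\bar I$ and $f_0$ has more than one maximizer. In that case Theorem 3.4 gives the limit of $\hat\varphi_n^0$ on $x_0+I$.

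The corresponding results for $\hat\varphi_n^s$ at $x_0\neq0$ follow by folding.

### 3.3. Limit theory at the mode

Let $f_n\in\mathcal{LC}_m$ and $x_n=m$. Define $\epsilon_n$ and $h_n$ from $f_n$ by (2.2), so that $N_n=\epsilon_n^{-2}$. We call the right side of the sequence

- *regular* if $G_n$ converges to a finite limit $g$ on some $(0,b_+)$, $b_+>0$, and to $-\infty$ on $(b_+,\infty)$; we then put $\theta_n^+=\beta_+=0$;
- *steep* if the same holds for $G_n(t)+\theta_n^+t$, where $\theta_n^+\to\infty$ and $\epsilon_n\theta_n^+\to\beta_+<\infty$;
- *void* if $2G_n(t)-G_n(2t)+1/w_n(t)\to\infty$ for every $t>0$, the expression being $+\infty$ when $w_n(2t)=0$.

The left side is classified by reflection.

**Condition M.** Each side is of one of these three types, and $N_n/n\to q$.

In the definitions of $g_n$ and $\psi_n^0$, replace $\theta_nt$ by $\theta_n^\pm|t|$ on the respective sides. For $\psi_n$ take $\theta_n=0$.

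**Theorem 3.4.** Every sequence $f_n\in\mathcal{LC}_m$ has a subsequence satisfying Condition M. Under Condition M at least one side is regular, and the following hold.

A. Let $I^\circ$ be the interior of the union of $\{0\}$ and the regular sides. Then $\psi_n\Rightarrow\psi-\zeta$ on $I^\circ$, where $(\psi,D)$ is the free invelope on $I^\circ$.

B. The modal invelope $(\psi^0,D^0)$ exists, and $\psi_n^0\Rightarrow\psi^0-\zeta$ on $I\cup\{0\}$. This holds jointly with A, with the same $W$ and $\zeta$. In particular,
$$\frac{\hat\varphi_n^0(m)-\varphi_n(m)}{\epsilon_n}\quad\text{and}\quad\frac{\hat f_n^0(m)-f_n(m)}{\epsilon_nf_n(m)}$$
both converge in distribution to $\psi^0(0)-\zeta$.

C. If $f_n\in\mathcal{SLC}_0$, then
$$\epsilon_n^{-1}\{\hat\varphi_n^s(h_nt/2)-\varphi_n(0)\}\Rightarrow\psi^+(|t|)-\zeta\quad\text{on }(-2b_+,2b_+).$$
Here $\psi^+$ and $\zeta$ belong to the modal profile with a void left side and a regular right side with drift $g(t/2)$.

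In the following examples Condition M holds along the full sequence.

| $\varphi_0(m)-\varphi_0(m+x)$ near $0$ | Order of $\epsilon_n$ | Profile |
|---|---|---|
| $(c+o(1))\lvert x\rvert^\alpha$, any real $\alpha\ge1$ | $n^{-\alpha/(2\alpha+1)}$ | both sides regular, $g=-\lvert 2t\rvert^\alpha$ |
| exponential density | $n^{-1/3}$ | left void, right regular, $g=-t$ |
| $x^2+c\max(-x,0)$, $c>0$ | $n^{-2/5}$ | left steep, right regular, $g=-t^2$, $w=1$ |
| $e^{-1/\lvert x\rvert}$ | $(\log n/n)^{1/2}$ | $g=0$ on $(-\frac12,\frac12)$, $q=0$ |
| uniform density on $[0,1]$ | $n^{-1/2}$ | $g=0$ on $(-m,1-m)$, $q=1$ |

The first row with $\alpha=2$ is, after rescaling, the theorem of Doss and Wellner (2019a). The case $\alpha=1$ includes the Laplace density.

When one side is steep, the proof shows that $(D^0)'(0)\ne0$ almost surely. The regular side then does not solve the one-sided problem, which requires $(D^0)'(0)=0$.

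### 3.4. The likelihood ratio statistic

Let $\log\lambda_n=\sum_i\{\hat\varphi_n(X_i)-\hat\varphi_n^0(X_i)\}$.

**Theorem 3.5.** Assume Condition M. If both sides are regular, then
$$2\log\lambda_n\to_d\int_I(\psi-\psi^0)^2\,dt+2\int_ID\,d\{-(\psi^0)'\},$$
and the limit is almost surely finite. Otherwise $2\log\lambda_n\to_p\infty$.

Consequently, let $h_n^-$ and $h_n^+$ be the lengths of the parts of $\{\varphi_n\ge\varphi_n(m)-\epsilon_n\}$ to the left and right of $m$. For an arbitrary sequence $f_n\in\mathcal{LC}_m$, the statistic $2\log\lambda_n$ is bounded in probability if and only if $\liminf\min(h_n^-,h_n^+)/h_n>0$.

In the second and third examples above, the likelihood ratio test with any fixed critical value therefore rejects the true mode with probability tending to one.

## 4. Outlook and further problems

(a) The profile of a fixed density need not converge, which is why Theorem 3.4 and Corollary 3.3 allow subsequences. We have not shown that different modal profiles always give different laws for $\psi^0(0)$.

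(b) By Theorem 3.5, no fixed critical value is valid over all of $\mathcal{LC}_m$. It would be useful to identify the least favorable profile among those with an even drift.

## 5. Proof sketches and outlines

Earlier proofs of local tightness first bound the distance between neighboring knots. We instead perturb the estimator by the local linear kernel on the segment from a fixed point to the next contact point. Convexity gives the bias of this kernel a sign, however long the segment is, and Theorem 2.1 follows.

Piecewise linear perturbations adapted to the knots go back to Dümbgen, Freitag and Jongbloed (2004) and Dümbgen and Rufibach (2009). Ryter and Dümbgen (2024) use related bounds on truncated moments to prove consistency in the tails.

For uniqueness we attach a monotone flux to a pair of solutions, as in energy proofs of Saint-Venant's principle. We show that the energy is finite and then that it is zero, an order of argument taken from Doss and Wellner (2019a). Convergence follows by the subsequence scheme of Groeneboom, Jongbloed and Wellner (2001b).

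## 6. Proofs

### 6.1. Proofs for Section 2

We treat the estimators and the free invelope together. In each case
$$dD'=dZ-uw\,ds,\qquad D\ge0, \tag{6.1}$$
with $w$ log-concave.

- For $\hat f=\hat f_n$ or $\hat f_n^0$, take $w=nf_0$, $Z=n(\mathbb F_n-F_0)$ and $u=\hat f/f_0-1$.
- For an invelope, take $dZ=\sqrt w\,dW$ and $u=\psi-g$. Its contact points are the zeros of $D$.

In both cases $u$ is convex on any interval whose interior contains no contact point (and does not contain $m$, in the constrained case). For the estimators this holds because $\log(\hat f/f_0)$ is convex there.

At a contact point $\tau$ we have $D'(\tau-)\le0\le D'(\tau+)$. If $\tau$ is an observation, an integral ending at $\tau$ is understood to include the fraction of its atom that makes $D'(\tau)=0$. Our noise bounds hold with and without the atom, hence for any fraction. Deterministic points are almost surely not observations.

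A *ray* consists of a deterministic point $x$, a direction $\sigma=\pm1$, and a distance function $r$. We allow $r(s)=|s-x|$ and, for a ray directed toward $m$, also $r(s)=\min(|s-x|,|m-x|)$. In connection with rays, $\int_x^t$ is the unsigned integral over the segment from $x$ to $t$. Put
$$M_k(t)=\int_x^tr^kw,\qquad\rho=\frac{M_2}{M_1},\qquad K_t(s)=1-\frac{r(s)}{\rho(t)},\qquad V=M_0-\frac{M_1^2}{M_2}.$$
Along the ray, $\rho$ is nondecreasing and $\rho\le r$. Direct calculation gives
$$\int_x^tK_t\,rw=0,\qquad \int_x^tK_tw=\int_x^tK_t^2w=\int_x^tK_s(s)^2w(s)\,ds=V(t), \tag{6.2}$$
where the last identity follows by differentiating $V$.

**Lemma 6.1.** For each ray and each $p>0$ there is a random variable $\xi$, depending only on $Z$, with $E\xi^2\le C$ for a universal $C$, such that for all $t$ on the ray
$$\Big|\int_x^tdZ\Big|\le\xi\,\frac{p+M_0}{\sqrt p},\qquad\Big|\int_x^tK_t\,dZ\Big|\le\xi\,\frac{p+V}{\sqrt p},$$
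$$\Big|\int_x^tr\,dZ\Big|\le\frac{8\xi M_1}{\sqrt p}+4\xi\sqrt p\;r(t)1\{M_0<p\}.$$

*Proof.* Let $\xi$ be the smallest number for which the first two bounds hold. For $s\le t\le T$ in the order of the ray, $K_s(s)\le K_t(s)\le K_T(s)$. By (6.2), the functions $K_t1_{[x,t]}$, $t\le T$, therefore have an envelope whose squared $L_2(w)$ norm is at most $2V(T)$.

Apply Lemma 7.1 on the sets $\{V\le2^kp\}$ and, for the indicators, on the sets $\{M_0\le2^kp\}$. This gives $E\xi^2\le C\sum_{k\ge0}2^{-k}$.

Since $r=\rho(t)(1-K_t)$ and $V\le M_0$, we have $|\int_x^tr\,dZ|\le2\rho\xi(p+M_0)/\sqrt p$. It remains to check that $\rho M_0\le2M_1$. Under the normalized weight on the segment, the survival function $S$ of $r$ is log-concave with $S(0)=1$, so $S(y+z)\le S(y)S(z)$. Hence $Er^2=2\iint S(y+z)\,dy\,dz\le2(Er)^2$, as required. ∎

Call $(x,\sigma)$ *exceptional* if the estimator is mode-constrained, $x\ne m$, the direction is toward $m$, and $\hat\varphi_n^0$ is constant between $x$ and $m$. When $x=m$, read $D(x)$ as the one-sided limit in direction $\sigma$.

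**Lemma 6.2.** If $(x,\sigma)$ is not exceptional, there are a point $\tau$ and a choice of $r$ such that
$$\sigma D'(x)=-\int_x^\tau dD',\qquad D(x)=\int_x^\tau r\,dD', \tag{6.3}$$
and $Q=(u-u(x))/r$ is nondecreasing from $x$ to $\tau$. Moreover,
$$\sigma D'(x)\le\xi\sqrt p+\{u(x)+\xi/\sqrt p\}V(\tau), \tag{6.4}$$
$$0\le D(x)\le4\xi\sqrt p\;r(\tau)1\{M_0(\tau)<p\}+\int_x^\tau r\,(8\xi/\sqrt p-u)\,w. \tag{6.5}$$
With $r=|s-x|$, (6.3) and (6.5) also hold for any contact point $\tau$ on the ray that is not separated from $x$ by a constrained mode.

*Proof.* For such a contact point, (6.3) is Taylor's formula. If $\tau$ is the first one, then $Q$ is nondecreasing by convexity of $u$.

The remaining case is, up to reflection, that $x>m$, $\sigma=-1$, and $\hat\varphi_n^0$ is affine with negative slope on $[m,x]$. Then $D(m+)=0$ by (2.1), so $D'(m)\ge0$.

If $D(m-)=0$, then $D'(m)=0$ and we take $\tau=m$. Otherwise let $\tau$ be the first contact point to the left of $m$. By (2.1), $\hat\varphi_n^0$ is constant on $[\tau,m]$, so $u$ is nondecreasing as we move from $m$ to $\tau$. With the truncated distance $r$, the function $Q$ is nondecreasing. The identities (6.3) follow from $D(m+)=0$ and $D'(m)=\int_\tau^mdD'$.

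Inequality (6.5) follows from (6.1), (6.3) and Lemma 6.1. For (6.4), we may assume $\tau\neq x$. By (6.3),
$$\int_x^\tau K_\tau\,dD'=-\sigma D'(x)-D(x)/\rho(\tau)\le-\sigma D'(x).$$
The kernel $K_\tau$ changes sign once, from positive to negative, and $\int K_\tau rw=0$. Since $Q$ is nondecreasing, $\int K_\tau Q\,rw\le0$. This says that $\int K_\tau uw\le u(x)V(\tau)$. Now apply (6.1) and Lemma 6.1. ∎

**Proof of Theorem 2.1.** Part C follows from B by folding. In part B we may assume $J\subset[m,\infty)$, after keeping the heavier side of $J$ and reflecting. Write $J=[a,b]$ and $p=\frac12\int_Jw$. Let $\xi$ be the maximum of the variables in Lemma 6.1 over the rays from $a$ and $b$ (and from $m$, in part B).

*Lower bound.* Suppose that $u\le-A$ on $J$, where $A>\xi/\sqrt p$. If $(a,-1)$ is exceptional, then $u\le u(a)$ on $[m,a]$, and we replace $a$ by $m$. By (6.4), $D'(b)\le\xi\sqrt p$ and $D'(a)\ge-\xi\sqrt p$. With $M=\int_a^bw\ge2p$, it follows that
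$$2\xi\sqrt p\ge D'(b)-D'(a)\ge AM-\xi(p+M)/\sqrt p .$$
Hence $A\le3\xi/\sqrt p$.

*Upper bound.* Suppose that $u\ge A>0$ on $J$, and let $c$ be the $w$-median of $J$. We find a segment as in (6.5), starting at $a$ or $b$, on which $u\ge A$ and for which $M_0(\tau)\ge p$. Then (6.5) gives $A\le8\xi/\sqrt p$.

If there is a contact point in $[c,b]$, go to it from $a$. If there is one in $(a,c]$, go to it from $b$. Otherwise $u$ is convex on $J$, and there are two cases.

- If $u(b)\ge u(a)$, then $u\ge A$ from $a$ to the first contact point beyond $b$.
- If $u(a)>u(b)$, then $(b,-1)$ is not exceptional, because $f_0$ is nonincreasing on $J$ in part B. Lemma 6.2 gives $\tau\le a$ with $Q\ge Q(a)>0$ beyond $a$. So $u\ge A$ on $[\tau,b]$. ∎

The same proof applies to any pair satisfying (i) and (ii) that has contact points on both sides of $J$. It gives
$$\inf_Ju\le\xi_J\Big(\int_Jw\Big)^{-1/2},\qquad\sup_Ju\ge-\xi_J\Big(\int_Jw\Big)^{-1/2}, \tag{6.6}$$
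where $\xi_J$ depends only on the noise and $E\xi_J^2\le C$.

**Proof of Theorem 2.2.** The function $\ell$ is concave and nondecreasing, and $1=f_0(m)\int_0^\infty e^{-s}\ell(s)\,ds$. Hence $f_0(m)\ell(1)>1/2$, and $\ell(\epsilon)\ge\epsilon\,\ell(1)$ for $\epsilon\le1$. Also $f_0(m)\ell(\epsilon)\le e^\epsilon$. These facts give the bounds on $\epsilon_n$.

Take $m=0$. After reflection, $\varphi_0\ge\varphi_0(0)-\epsilon_n$ on $[0,h_n/2]$. Apply Theorem 2.1 to $J_1=[0,h_n/6]$ and $J_2=[h_n/3,h_n/2]$, for which $nP_0(J_i)\ge1/(6e\epsilon_n^2)$. Outside an event of probability $C/z^2$, both $\xi_{J_i}$ are at most $z/50$. There are then points $y_i\in J_i$ with
$$\hat\varphi_n^0(y_1)\le\varphi_0(0)+z\epsilon_n/10,\qquad\hat\varphi_n^0(y_2)\ge\varphi_0(0)-\epsilon_n-z\epsilon_n/5 .$$
Monotonicity and concavity give $\hat\varphi_n^0(y_2)\le\hat\varphi_n^0(0)\le2\hat\varphi_n^0(y_1)-\hat\varphi_n^0(y_2)$. This proves the bound for $z\ge2$, and smaller $z$ are covered by enlarging $C$. Folding leaves $\epsilon_n$ unchanged, so the symmetric case follows.

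For the converse, let $f_1=f_0e^{-Y+\kappa}$, where $Y\ge0$ is a function and $\kappa$ is the normalizing constant. Then $EY-EY^2/2\le\kappa\le EY$, and $\mathrm{KL}(f_0,f_1)=EY-\kappa\le EY^2/2$.

If $f_0(0)h_n\le1/2$, take $Y=(\varphi_0-\varphi_0(0)+\epsilon_n)_+$. Then $EY^2\le1/n$ and $\kappa\le\epsilon_n/2$, so $\varphi_1(0)-\varphi_0(0)\le-\epsilon_n/2$.

Otherwise $\epsilon_n<(2/n)^{1/2}$, and we take $Y(x)=n^{-1/2}f_0(0)|x|$. Since $f_0\le f_0(0)$, we have $EY\ge n^{-1/2}/4$. Since $f_0(0)\ell(1)\le e$ and $\varphi_0(x)\le\varphi_0(0)-|x|/\ell(1)$ for $|x|>\ell(1)$, we have $EY^2\le C/n$. So $\varphi_1(0)-\varphi_0(0)=\kappa\ge\epsilon_n/8$ for $n\ge n_0$.

Both choices preserve log-concavity, the mode and symmetry. ∎

### 6.2. Proofs for the limit processes

Let $(\psi_1,D_1)$ and $(\psi_2,D_2)$ satisfy (i) and (ii) on an interval. Put $U=D_1-D_2$ and $\Delta=\psi_2-\psi_1$, and define the flux $\mathcal E=U'\Delta-U\Delta'$. Since $U''=\Delta w$ and $D_i\,d\psi_i'=0$,
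$$d\mathcal E=\Delta^2w\,dt+D_1\,d(-\psi_2')+D_2\,d(-\psi_1')\ge0. \tag{6.7}$$

**Lemma 6.3.** Fix an interval $(c,b)$ with $c$ finite, a concave $g$ on it, and $w=e^{-\beta t}$. Almost surely, $\mathcal E(b-)=0$ for any two solutions of (i) and (ii) on $(c,b)$ whose contact points accumulate at $b$.

*Proof.* For $x\in(c,b)$, let $h$ be the supremum of those $h'<\min(x-c,\,b-x,\,1/|\beta|)$ for which
$$w(x)h'\{2g(x)-g(x-h')-g(x+h')\}^2\le1 .$$
As $x\to b$, also $x-3h/4\to b$. So for $x$ near $b$, both solutions have contact points in $(c,x-3h/4)$.

Use the coordinate $(s-x)/h$, multiply $g$ and $\psi_i$ by $\sqrt{w(x)h}$, and divide $D_i$ by $h\sqrt{w(x)h}$. Then subtract a tangent of $g$ from $g$ and from $\psi_i$. These operations preserve (i), (ii), $\mathcal E$ and the measure $\Delta^2w\,dt$. Afterwards $x=0$, $h=1$, $w(0)=1$, $|\beta|\le1$, $g\le g(0)=0$, and $g\ge-1$ on $(-1,1)$.

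Let $\xi_x$ be the maximum of the following noise variables: those in (6.6) for the four intervals $\pm[\frac12,\frac9{16}]$ and $\pm[\frac{11}{16},\frac34]$, and those in Lemma 6.1 for the two rays from $0$ with $p=1/2$. Then $E\xi_x^2\le C$. By Fatou's lemma, there is almost surely a sequence $x_k\to b$ along which $\xi_{x_k}$ is bounded. For the rest of the proof, $x=x_k$ and constants may depend on this bound.

By (6.6), $|\psi_i|\le C$ at some point of each of the four intervals. By concavity, $|\psi_i|+|\psi_i'|\le C$ on $[-\frac12,\frac12]$.

Next we bound $D_i(0)$, which we may assume positive. Let $\tau_-<0<\tau_+$ be the nearest contact points. Between them $\psi_i$ is affine, so $u=\psi_i-g\ge-C(1+|s|)$. Since $M_0(\tau)<1/2$ forces $|\tau|<1$, inequality (6.5) gives, for either direction,
$$D_i(0)\le C+\int_0^{\tau_\pm}|s|\,(C-u)\,w .$$
If one of $\tau_\pm$ lies in $[-1,1]$, this is bounded. Otherwise $h$ was not determined by the distance to $c$ or $b$, and one of two cases holds.

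- We have $|\beta|=1$. Use the direction in which $w=e^{-|s|}$.
- We have $u(1)+u(-1)-2u(0)=1$. By convexity, in one direction $u(s)\ge u(0)+|s|/2$ for $|s|\ge1$. In that direction the integrand is negative for $|s|>C$.

Thus $D_i(0)\le C$. By (i), $D_i'-D_i'(0)$ is bounded on $[-\frac12,\frac12]$. Since $D_i\ge0$, it follows that $|D_i'(0)|\le C$. So $U$, $U'$ and $\Delta$ are bounded on $[-\frac12,\frac12]$.

Let $\chi$ be a fixed smooth probability density supported in this window. Integration by parts gives
$$\Big|\int\chi\,\mathcal E\Big|=\Big|\int(2\chi U'+\chi'U)\Delta\Big|\le C\Big(\int_{-1/2}^{1/2}\Delta^2w\Big)^{1/2}\le C .$$
In the original coordinates the windows tend to $b$. Since $\mathcal E$ is monotone, $\int\chi\mathcal E\to\mathcal E(b-)$, which is therefore finite. By (6.7), $\Delta^2w$ is integrable near $b$. Its integrals over the windows then tend to zero, and the same display gives $\mathcal E(b-)=0$. ∎

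**Proof of Theorem 3.1.** For a free profile, Lemma 6.3 at both ends and (6.7) give $\Delta=0$.

For a modal profile, consider the right side. If it is regular, (iv) gives
$$-U(0+)\Delta'(0+)=-D_1(0+)\psi_2'(0+)-D_2(0+)\psi_1'(0+)\ge0 .$$
If it is steep, then $U(t)=O(t)$. Also $t\Delta'(t)\to0$, because each $\psi_i$ is concave and continuous at $0$. In both cases $\mathcal E(0+)\ge U'(0)\Delta(0)$. Lemma 6.3 and (6.7) now give
$$\int_0^{b_+}\Delta^2w\le-U'(0)\Delta(0).$$
This also holds for a void side, where both terms vanish. In the same way $\int_{-b_-}^0\Delta^2w\le U'(0)\Delta(0)$. Adding the two inequalities gives $\Delta=0$.

For either kind of profile, $U$ is now affine near each outer end, and indeed on the whole interval or side. It is nonpositive at zeros of $D_1$ and nonnegative at zeros of $D_2$. Both sets accumulate at that end, so $U=0$. ∎

### 6.3. Proofs for the local limit theory

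Steps 1–3 apply under Condition F, and on each nonvoid side under Condition M. In these steps $\psi_n$ stands for either estimator. It suffices to identify the limit along a further subsequence of any given subsequence.

**Step 1: compactness.** Put
$$e_n=\psi_n-g_n,\qquad u_n=\sqrt{N_n}\big(\exp(e_n/\sqrt{N_n})-1\big)\ge e_n,\qquad D_n(t)=\frac{D(x_n+h_nt)}{h_n\sqrt{N_n}}.$$
Let $Z_n$ be the empirical noise in the coordinate $t$, divided by $\sqrt{N_n}$. Then $dD_n'=dZ_n-u_nw_n\,dt$. Lemmas 6.1 and 6.2 and the bounds (6.6) hold in these units.

Under Condition F, concavity gives $g_n\le C(1+|t|)$. Under Condition M we have $w_n\le1$. So the log-concave functions $w_n$ are locally bounded. Along a subsequence they converge almost everywhere to some $w_\infty$, which equals $w$ on $I$. Fatou's lemma gives $q\int_Iw\le1$.

By Lindeberg's theorem and the product-moment criterion for tightness (Billingsley 1999, Sections 13–14), $Z_n$ converges in law, locally uniformly, to a continuous centered Gaussian process $Z$. Its increments over intervals $A,B$ have covariance $\int_{A\cap B}w_\infty-q\int_Aw_\infty\int_Bw_\infty$. On an extended probability space we can therefore write $dZ=\sqrt w\,dW-\zeta w\,dt$ on $I$.

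For rational $T$, let $\tau_n(T)$ be the infimum of the points to the right of $T$ that are contact points or the constrained mode. Define its left analogue similarly. By Skorokhod's representation we may assume that the following converge almost surely:

- $Z_n$, locally uniformly;
- all the noise variables $\xi$ with rational parameters, to limits with second moments at most $C$;
- $\psi_n$, $D_n$ (from each side), $D_n'$ and both versions of $\tau_n$ at all rational points, in $[-\infty,\infty]$.

Constants may now depend on the sample point. By (6.6) and concavity, $\psi_n$ is eventually bounded on compact subsets of $I$, or of the side considered. So it converges locally uniformly to a concave function, which we write as $\psi-\zeta$. Then $u_n\to e=\psi-\zeta-g$ locally uniformly, and $e$ satisfies (6.6).

Let $b$ be the right end of $I$; the left end is treated by reflection. We shall prove that almost surely
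$$\lim_n\tau_n(T)<b\quad\text{for every rational }T\text{ in the interval or side considered}. \tag{6.8}$$
On the event where this fails for $T$, the function $\psi_n$ is affine on $[T,\tau_n]$, with convergent coefficients. Consequently $u_n\ge-C(1+|s|)$ there.

**Step 2: proof of (6.8) when $w$ is integrable near $b$.** Work on the event where (6.8) fails. There are two cases.

(a) Suppose $b<\infty$ and $w_\infty$ is positive just beyond $b$. If $\lim\tau_n>b$, then $u_n\to\infty$ uniformly on a small interval beyond $b$, because $g_n\to-\infty$ there. This contradicts (6.6). So $\tau_n\to b$.

(b) Otherwise $w_\infty=0$ beyond $b$, or $b=\infty$ and $w$ decays. By log-concavity, $w_n(s)\le Ce^{-cs}$ for $s\ge T$ and large $n$. By Lemma 7.1, $\sup_{t>b'}|\int_{b'}^t(s-x)\,dZ_n|$ is small in probability, for large $n$, when $b'$ is close to $b$.

In Theorem 3.2 B, a mode to the right of $I$ makes $w_n$ nondecreasing up to that mode. We are then in case (a), and $\tau_n$ stays away from the mode. So in all cases $\tau_n$ is a contact point, and for rational $x\in(T,b)$,
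$$0\le D_n(x)=\int_x^{\tau_n}(s-x)(dZ_n-u_nw_n\,ds).$$
Passing to the limit gives
$$0\le\int_x^b(s-x)\{\sqrt w\,dW+C(1+|s|)w\,ds\}$$
for all $x$ near $b$. By Lemma 7.2(a), this event has probability zero.

**Step 3: identification of the limit.** Suppose that $D_n$ and $D_n'$ have finite limits at one point of the interval or side. Then they converge locally uniformly, and the limit $D$ satisfies (i). If $D>0$ on a compact interval, then eventually $D_n>0$ and $\psi_n$ is affine there. This gives (ii).

It remains to prove (6.8) when $b=\infty$ and $w$ is nondecreasing. Here $\zeta=0$. If (6.8) fails, $e$ is convex on $[T,\infty)$, so it either tends to $+\infty$ or is nonincreasing. In the second case, (6.6) on the intervals $[k,2k]$ and Fatou's lemma show that its limit is nonnegative. In both cases $e\ge0$ on some half-line. By (i), for large $x$,
$$0\le D(x)\le C(1+|x|)+\int_T^x(x-s)\sqrt w\,dW .$$
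This contradicts Lemma 7.2(b). Thus (6.8) holds, and it implies (iii).

At a fixed interior point $t$ we have $D(t)>0$ almost surely. Otherwise $D(t)=D'(t)=0$, and then $D\ge0$ contradicts Lemma 7.2(a). So $\psi_n$ is eventually affine on a fixed neighborhood of $t$, and its derivatives at $t$ converge.

**Proof of Theorem 3.2.** At a contact point, $D_n=0$ and $|D_n'|\le N_n^{-1/2}$. The assumption of Step 3 therefore holds if contact points remain in some compact subset of $I$. Step 2 provides such points if $w$ is integrable near either end.

Otherwise $I=\mathbb R$, $w=1$, and $g$ is not affine. If there were no such contact points, $\psi$ would be affine. Then $e$ would be convex and not affine, so it would tend to $+\infty$ at one end. This contradicts (6.6) and Fatou's lemma.

So every subsequential limit $(\psi,D)$ is a free invelope driven by $W$. Theorem 3.1 identifies it, and shows that the two estimators in part B have the same limit. ∎

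**Proof of Theorem 3.4.** *Selection of a subsequence.* We have $N_n/n\le e$. If the right side is not void, then $2G_n(t)-G_n(2t)$ and $1/w_n(t)$ are bounded along a subsequence, for some $t>0$. Put $\theta_n^+=-G_n(t)/t\ge0$. Then $\epsilon_n\theta_n^+$ is bounded. The concave function $G_n(s)+\theta_n^+s$ vanishes at $0$ and $t$ and is bounded below at $2t$, so it is bounded on $[0,2t]$. Along a further subsequence the side is therefore regular or steep, according as $\theta_n^+$ stays bounded or diverges. The left side is the same.

The set $\{G_n\ge-1\}$ is an interval of length one containing $0$. On steep and void sides $G_n\to-\infty$ pointwise, so some side is regular. By concavity we also have
$$G_n(s)\le-(|s|-1)_+ . \tag{6.9}$$
Condition F thus holds on $I^\circ$ with $\theta_n=0$, which gives part A.

For part B, let $D_n$, $e_n$ and $u_n$ refer to the constrained estimator, and put $\tau_n=\tau_n(0)$. By Theorem 2.2, $e_n(0)$ has a finite limit.

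*Bounds at the origin.* If $D_n(0+)=0$, then $D_n'(0)\ge0$. Otherwise $\hat\varphi_n^0$ is constant on the segment corresponding to $[0,\tau_n]$, and (6.9) gives $u_n(s)\ge e_n(0)+(s-1)_+$ there. By (6.3), Lemma 6.1 and $w_n\le1$,
$$-D_n'(0)\le C+\int_0^{\tau_n}(C-u_n)w_n\le C+\int_0^\infty\{C-(s-1)_+\}_+\,ds\le C .$$
The left side gives $D_n'(0)\le C$ in the same way. On a nonvoid right side, the same calculation with (6.5) bounds $D_n(0+)$; take $p<\liminf\int_0^1w_n$.

*A nonvoid side.* The functions $\psi_n^0$ and $g_n$ are concave on $[0,b_+)$, are bounded at $0$, and converge in the interior. So they, and $u_n$, are uniformly bounded on $[0,b']$ for each $b'<b_+$. Hence $D_n$ and $D_n'$ converge uniformly on $(0,b']$, and Step 3 applies. Call the limit $(\psi^0,D^0)$.

Suppose the side is steep. Whenever $D_n(0+)>0$, the function $\psi_n^0$ has slope $\theta_n^+\to\infty$ on $[0,\tau_n]$. Boundedness forces $\tau_n\to0$ along such $n$. In any case, $D^0(0+)=0$.

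Now there are two possibilities.

- If $D^0(0+)>0$, the side is regular, and $\psi_n^0$ is eventually constant on a fixed interval $[0,\delta]$.
- If $D^0(0+)=0$, then $(D^0)'(0)\ge0$, and Lemma 7.2(a) rules out equality. So eventually $D_n>0$ on a fixed interval $(0,\delta]$, and $\psi_n^0$ is affine on $[0,\delta]$.

In both cases $\psi_n^0$ and its slope converge uniformly near $0+$. This gives continuity of $\psi^0$ at $0$, convergence of the one-sided derivative, and (iv).

*A void side.* We first show that $\int_0^{\tau_n}w_n\to0$. If $w_\infty=0$ on $(0,\infty)$, this follows from log-concavity and $w_n(0)=1$.

Otherwise, for every small $t>0$, the value $w_n(3t)$ is bounded below, and so $2G_n(t)-G_n(2t)\to\infty$. Suppose $\lim\tau_n>3t$. Then $e_n$ is convex on $[0,3t]$. It is bounded at $0$ and, by (6.6), bounded below at some point of $[t/2,t]$. Hence $e_n(t)\ge-C$. Since
$$e_n(2t)-2e_n(t)+e_n(0)=2G_n(t)-G_n(2t)\to\infty,$$
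we get $e_n\to\infty$ uniformly on $[2t,3t]$, contradicting (6.6). So $\tau_n\to0$.

Next we claim that
$$|D_n'(0)|\le\xi\sqrt p+\{|u_n(0)|+\xi/\sqrt p\}\int_0^{\tau_n}w_n .$$
The upper bound on $D_n'(0)$ is (6.4). For the lower bound, either $D_n'(0)\ge0$, or $u_n\ge u_n(0)$ on $[0,\tau_n]$ and (6.3) applies. Letting $n\to\infty$ gives $E\{(D^0)'(0)\}^2\le Cp$ for every rational $p>0$. Hence $(D^0)'(0)=0$.

The limit is therefore a modal invelope. It is driven by the same $W$ as the limit in part A, so Theorem 3.1 gives part B and the joint convergence. Folding doubles $f_n(0)$, halves $\ell$, and leaves $\epsilon_n$ and $q$ unchanged. This gives part C. ∎

**Proof of Corollary 3.3.** In case 1 we have $h_n\to0$ and $N_n=\omega(h_n)^{-2}\to\infty$. Take $\theta_n=-\sqrt{N_n}\,h_n\varphi_0'(x_0+)$. Then $g_n\le g_n(0)=0$ and $g_n(1)+g_n(-1)=-1$. So Condition F holds along subsequences. If $x_0\ne m$, then $|m-x_0|/h_n\to\infty$.

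In case 2, Condition F is immediate, and Theorem 3.2 B applies if $m\notin x_0+\bar I$. Suppose that $m\in x_0+\bar I$.

If the maximizer is not unique, then $\ell(\epsilon_n)$ tends to the length of the modal interval, and Condition M holds. After rescaling, $x_0+I$ is either the modal interval or a steep side with $g=0$. So Theorem 3.4 applies.

If the maximizer is unique, then $m$ is an end of $x_0+I$ and $\ell(\epsilon_n)\to0$. At the scale of the mode, the side facing $x_0$ is not void along any subsequence. By (6.8) at that scale, with probability tending to one there is a contact point on this side at distance $o_p(1)$ from $m$. In Step 2 for the scale $h_n=1$, the point $\tau_n$ is then a contact point lying before $m$. The argument of case (a) applies, and the rest of the proof of Theorem 3.2 B is unchanged. ∎

### 6.4. Proof for the likelihood ratio statistic

Let $D$ belong to the unconstrained estimator, and put $k(a,b)=a\log(a/b)-a+b\ge0$. Integrate $\hat\varphi_n-\hat\varphi_n^0$ twice by parts against $dD'$, and use $D\,d\hat\varphi_n'=0$. This gives
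$$\log\lambda_n=\int D\,d\{-(\hat\varphi_n^0)'\}+n\int k(\hat f_n,\hat f_n^0)\,dx. \tag{6.10}$$
Both integrands are nonnegative. By the proof of Theorem 3.4, the contribution from a compact interval $[x,y]\subset I^\circ$ in local coordinates converges in distribution to
$$\int_x^yD\,d\{-(\psi^0)'\}+\frac12\int_x^y(\psi-\psi^0)^2 . \tag{6.11}$$

Suppose both sides are regular. With probability tending to one, both estimators have support $[X_{(1)},X_{(n)}]$. On the right of the mode, form the flux $\mathcal E_n$ of the two estimators in local coordinates. It vanishes at $X_{(n)}$, because the difference of the two functions $D$ and its derivative vanish there.

The flux satisfies (6.7), with $\Delta^2w\,dt$ replaced by $n(\hat f_n-\hat f_n^0)\log(\hat f_n/\hat f_n^0)\,dx$. This measure dominates $nk(\hat f_n,\hat f_n^0)\,dx$. So the contribution of $(y,\infty)$ to (6.10) is at most $-\mathcal E_n(y)$.

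Now $\mathcal E_n(y)\to_d\mathcal E(y)$, and $\mathcal E(y)\to0$ as $y\to b_+$ by Lemma 6.3. The left tail is handled in the same way. This proves the convergence. The limit is finite by (6.7) and Lemma 6.3.

Suppose instead that the left side is not regular, so that $I^\circ=(0,b_+)$. The functions $\psi^0$ and $g$ are bounded near $0+$. If $\psi$ were square integrable there, $D$ and $D'$ would have limits at $0+$, and these limits would be zero by (iii). Lemma 7.2(a) excludes this. So (6.11) tends to infinity as $x\downarrow0$, and $\log\lambda_n\to_p\infty$.

Finally, under Condition M, concavity shows that a side is regular exactly when its share $h_n^\pm/h_n$ stays bounded away from zero. Passing to subsequences gives the last assertion. ∎

## 7. Technical lemmas

**Lemma 7.1.** Let $Z$ and $w$ be as in Section 6.1, and fix a ray. Let $\mathcal F$ be a class of functions of the form $(\alpha+\gamma r)1_B$, where $B$ is a segment of the ray, with envelope $F$. Then
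$$E\sup_{f\in\mathcal F}\Big|\int f\,dZ\Big|^2\le C\int F^2w$$
for a universal $C$.

*Proof.* The class is VC-subgraph with a universal index. Its covering numbers, relative to the norm of the envelope, are therefore uniformly polynomial (van der Vaart and Wellner 1996, Theorem 2.6.7). The bound is their Theorem 2.14.1 for the empirical noise, and Dudley's entropy bound for the Gaussian noise. ∎

**Lemma 7.2.** Let $w(s)=e^{-\beta s}$. Each of the following holds almost surely.

(a) Fix a real point $y$ and a side of it, or let $y$ be an infinite end at which $w$ decays. There is no function $k$, with $k^2w$ integrable near $y$, such that the unsigned integral
$$\int_x^y|s-x|\{\sqrt w\,dW+kw\,ds\}$$
is nonnegative for all $x$ near $y$ on that side.

(b) If $\beta\le0$, then $\liminf_{x\to\infty}x^{-1}\int_T^x(x-s)\sqrt w\,dW=-\infty$ for every $T$.

*Proof.* (a) Let $R(x)$ be the stochastic integral and $v(x)$ its variance. Each $R(x)/\sqrt{v(x)}$ is standard normal. For every $L$, the event $\{\liminf_{x\to y}R/\sqrt v\le-L\}$ therefore has positive probability. It is determined by the increments of $W$ arbitrarily close to $y$, so by Kolmogorov's zero–one law it has probability one. By Cauchy–Schwarz, the term involving $k$ is $o(\sqrt v)$.

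(b) The integral is centered Gaussian with standard deviation at least $cx^{3/2}$ for large $x$. So the event has probability at least $1/2$. Changing $T$, or changing $W$ on a compact set, alters the integral for large $x$ by an affine function. The event is thus a tail event. ∎
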